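\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{main}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\res}{{\rm res}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Spec}{{\rm Spec}}

\begin{document}
\title{The irreducible components of the $p$-rank strata for inseparable polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the irreducible components of all $p$-rank strata in the moduli space of abelian varieties with a polarization of degree $p^{2n}$ in characteristic $p$, and we compute the generic Newton polygon of each component. As a consequence we find the exact degrees in which a given Newton stratum attains the dimension bound of Norman and Oort. The main tool is a continued fraction expansion for polarized Dieudonn\'e modules with one generator.
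\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be any prime and $k=\overline{\mathbb{F}}_p$. Fix $g\geq 1$, $n\geq 0$, and an integer $N\geq 3$ prime to $p$. We denote by $\A$ the moduli space over $k$ of $g$-dimensional abelian varieties $A$ with a polarization $\lambda$ of degree $p^{2n}$ and a level $N$ structure which is symplectic for a fixed primitive $N$-th root of unity. For $0\leq f\leq g$ let $\V_f\subseteq\A$ be the closed subset where the $p$-rank is at most $f$. Norman and Oort \cite{NO} proved that $\V_f$ is equidimensional of dimension $g(g-1)/2+f$. The subject of this paper is the set of its irreducible components.

Let $\Par_h$ be the set of sequences of integers $\delta=(0\leq\delta_1\leq\dots\leq\delta_h)$, and write $|\delta|=\sum\delta_i$. Consider a geometric point $(A,\lambda)$ of $p$-rank $f$. The \'etale part of $\ker\lambda$ is $\bigoplus\mathbb{Z}/p^{\alpha_i}$ for some $\alpha\in\Par_f$. The Dieudonn\'e module of the local-local part of $\ker\lambda$ is isomorphic, over the Witt ring $W$, to $\bigoplus (W/p^{\delta_i})^2$ for some $\delta\in\Par_{g-f}$. We have $|\alpha|+|\delta|=n$, and we call $(\alpha,\delta)$ the \emph{invariant} of the point. The invariant of an irreducible component of $\V_f$ is that of its generic point.

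\begin{main}\label{thmcomp}
Every $(\alpha,\delta)\in\Par_f\times\Par_{g-f}$ with $|\alpha|+|\delta|=n$ is the invariant of an irreducible component of $\V_f$. There is only one such component, except possibly if $f=0$ and
\begin{equation}\label{gordon}
\delta_{i+2}\geq\delta_i+2\quad\text{for all }i.
\end{equation}
\end{main}

The exception is explained by the Newton polygons. For $\delta\in\Par_h$ let $c_l(\delta)$ be the largest number of entries of $\delta$, counted with multiplicity, which lie in a union of $l$ sets of the form $\{i,i+1\}$. The nonzero differences $\mu_l=c_l(\delta)-c_{l-1}(\delta)$ form a partition $\mu(\delta)=(\mu_1\geq\mu_2\geq\dots)$ of $h$, see Section \ref{seccomb}.

\begin{main}\label{thmnp}
Let $Z$ be an irreducible component of $\V_f$ with invariant $(\alpha,\delta)$. The $g$ smallest slopes of the generic Newton polygon of $Z$ consist of $f$ zeros and, for each part $\mu_l$ of $\mu(\delta)$, of $\mu_l$ slopes equal to $\min\{1/\mu_l,1/2\}$. In particular, $Z$ is supersingular if and only if $f=0$ and (\ref{gordon}) holds.
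\end{main}

For example, $\delta=(0,1,1,2,2,3,5)$ has $\mu(\delta)=(4,2,1)$. The corresponding component of $\V_0$ has slopes $\frac14,\frac12,\frac34$ with multiplicities $4,6,4$.

We turn to the supersingular components. A \emph{superspecial triple} consists of a superspecial abelian variety $Y$ of dimension $g$, a quasi-isogeny $\eta:Y\rightarrow Y^t$ such that $p^r\eta$ is a polarization of $p$-power degree for large $r$, and a symplectic level $N$ structure. By \cite{LO}, Proposition 6.1, the Dieudonn\'e module of $(Y,\eta)$ is an orthogonal sum of modules of the following two kinds, with $r\in\mathbb{Z}$. In both of them $F=V$ on the generators $x,y$.
\begin{itemize}
\item[(a)] The basis is $x,Fx$, and $\langle x,Fx\rangle=p^r\epsilon$ for a fixed unit $\epsilon$.
\item[(b)] The basis is $x,y,Fx,Fy$, with $\langle x,y\rangle=p^r$ and $\langle Fx,Fy\rangle=p^{r+1}$. The other pairs of basis vectors are orthogonal.
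\end{itemize}
We record the number $2r$ for each summand (a), and twice the number $2r+1$ for each summand (b). The resulting sequence $b_1\leq\dots\leq b_g$ classifies the module. We call it the \emph{genus} of the triple. For $\delta\in\Par_g$ satisfying (\ref{gordon}) we define $b(\delta)$ by
\begin{equation}\label{defb}
\begin{aligned}
b_i&=2(\delta_i-i+1)&&\text{if the value }\delta_i\text{ occurs once in }\delta,\\
b_i=b_{i+1}&=2(\delta_i-i)+1&&\text{if }\delta_i=\delta_{i+1}.
\end{aligned}
\end{equation}

\begin{main}\label{thmss}
Let $\delta\in\Par_g$ satisfy (\ref{gordon}) and $|\delta|=n$. The irreducible components of $\V_0$ with invariant $\delta$ are in bijection with the isomorphism classes of superspecial triples of genus $b(\delta)$.
\end{main}

Let $\xi$ be a symmetric Newton polygon of height $2g$ and $p$-rank $f$, viewed as a convex function on $[0,2g]$. Let $\mathcal{N}_\xi\subseteq\V_f$ be the locus with Newton polygon $\xi$, and put
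$$\kappa(\xi)=\sum_{x=f+1}^g\left(\lceil\xi(x)\rceil-1\right).$$
For $n=0$ this is the codimension of $\mathcal{N}_\xi$ in $\V_f$, by Oort's dimension formula \cite{OortNP}. The same number governs the degrees in which the codimension is zero.

\begin{main}\label{thmdeg}
The stratum $\mathcal{N}_\xi$ has dimension $g(g-1)/2+f$ if and only if every slope of $\xi$ in $(0,\frac12)$ is the inverse of an integer and
$$n\geq 2\kappa(\xi).$$
In particular, the supersingular locus of $\A$ has dimension $g(g-1)/2$ if and only if $n\geq\lfloor (g-1)^2/2\rfloor$.
\end{main}

The proof also counts the components with a given non-supersingular generic Newton polygon, see (\ref{count}).

Two cases of Theorem \ref{thmcomp} were known. For $f=g$ it is de Jong's classification of the irreducible components of $\A$ in \cite{dJ}. For $n=0$ it is the irreducibility of the non-supersingular $p$-rank strata, which follows from the results of Chai and Oort \cite{CO}. Strata with parahoric level structure are studied by Yu \cite{Yu}. To our knowledge, neither the components nor their Newton polygons had been determined for general $f<g$ and $n>0$.

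It has long been known that inseparable polarizations make Newton strata larger. Supersingular components of dimension $g(g-1)/2$ are constructed by Li and Oort (\cite{LO}, Chapter 12), and the construction in Section \ref{secss} follows theirs. Oort \cite{OortDim} studies which dimensions occur for a given $\xi$ when all degrees are allowed. Accordingly, we claim no novelty for the condition on the slopes in Theorem \ref{thmdeg}, or for the existence of large supersingular components. What is new is the exact condition on the degree, together with the complete list of components in each degree. We do not treat components of Newton strata which have positive codimension in $\V_f$.

The paper is organized as follows. Section \ref{secprel} contains the results that we quote and some facts on cyclic Dieudonn\'e modules. In Section \ref{seccf} we encode a polarization on a cyclic module by a linear form on the Dieudonn\'e ring, as Viehmann does for self-dual lattices in \cite{Vpol}, Section 4. We then expand this form in a continued fraction, in analogy with the classical Jacobi fraction of a moment sequence. Both the kernel of the polarization and the Newton polygon can be computed from the expansion. In Section \ref{secdef} we join any two cyclic modules with the same $\delta$ by a family. Section \ref{seccomb} treats the partition $\mu(\delta)$ by means of Warnaar's bijection for the Andrews--Gordon identities \cite{Wa}. The last two sections contain the proofs of the theorems.

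\section{Notation and preliminaries}\label{secprel}

\subsection{Polarized Dieudonn\'e modules}
Let $W=W(k)$, with Frobenius $\sigma$. We use covariant Dieudonn\'e theory. A polarization of a $p$-divisible group corresponds to a nondegenerate alternating $W$-valued form on its Dieudonn\'e module $M$ with
\begin{equation}\label{adj}
\langle Fx,y\rangle=\sigma\langle x,Vy\rangle.
\end{equation}
Let $2h$ be the rank of $M$. Then $M/FM$ and $M/VM$ have dimension $h$. The cokernel of $M\rightarrow M^\vee=\Hom_W(M,W)$ is $\bigoplus(W/p^{\delta_i})^2$ for a unique $\delta\in\Par_h$, the \emph{type} of $M$. By a \emph{cyclic module} we mean such a polarized module on which $F$ and $V$ are topologically nilpotent and for which $a(M)=\dim M/(FM+VM)\leq 1$.

The polarized $p$-divisible group of a point of $\A(k)$ with invariant $(\alpha,\delta)$ is the orthogonal sum of an ordinary part, which is determined by $\alpha$, and a local-local part of type $\delta$. Its type is the union of $\alpha$ and $\delta$. On the locus of $p$-rank exactly $f$ the sequence $\alpha$ is locally constant, because it describes the cokernel of a map of lisse $\mathbb{Z}_p$-sheaves.

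Let $s_1\leq\dots\leq s_h\leq\frac12$ be the $h$ smallest slopes of $M$, and let $\xi$ be its Newton polygon. For $0<s\leq\frac12$ put
$$\varphi_M(s)=\sum_{i=1}^h\min\{s_i,s\}=\min_{0\leq x\leq h}\left(\xi(x)+(h-x)s\right).$$
For given $h$ this function determines $\xi$. By Grothendieck's specialization theorem it can only increase under specialization.

\subsection{Results from the literature}\label{secfacts}
We use the following facts.
\begin{enumerate}
\item[(F1)] Every irreducible component of $\V_f$ has dimension $g(g-1)/2+f$. Its generic point has $p$-rank $f$ and $a$-number at most $1$ (\cite{NO}, Theorems 3.1 and 4.1).
\item[(F2)] If the $p$-rank in a family of abelian varieties over an irreducible variety is not constant, then it drops along a closed subset of pure codimension one (\cite{OortSub}, Lemma 1.6).
\item[(F3)] Let $x\in\A(k)$ be non-supersingular. The set of points whose polarized $p$-divisible group is isomorphic to that of $x$ is irreducible (\cite{CO}, Theorem 4.1).
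\item[(F4)] Given the height and $r\geq1$, there is an $r'\geq r$ with the following property. For $p$-divisible groups $X,X'$ over $k$ of this height, the restriction to $X[p^r]$ of any homomorphism $X[p^{r'}]\rightarrow X'[p^{r'}]$ extends to $X$ (\cite{OortFol}, Section 1).
\item[(F5)] Every symmetric Newton polygon occurs for a principally polarized abelian variety over $k$ (see \cite{OortCH}).
\end{enumerate}
A polarized isocrystal over $k$ is determined by its Newton polygon. Changing the variety in (F5) by a quasi-isogeny of $p$-power degree, we therefore see that every polarized $p$-divisible group of height $2g$ and degree $p^{2n}$ comes from a point of $\A(k)$. For the same reason, every sum of modules of the kinds (a) and (b) of total rank $2g$ comes from a superspecial triple.

We construct deformations by the usual method of displays (\cite{NO}, \cite{OortCH}, \cite{Zink}).
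\begin{enumerate}
\item[(F6)] Let $M$ be a polarized Dieudonn\'e module and $u(t)$ an automorphism of $M\otimes_W W(k[t])$ preserving the form. Let $t_0\in k$ be such that $(M,u(t_0)F)$ is local-local. Then there is a polarized $p$-divisible group over $k[[t-t_0]]$ whose fiber at each geometric point $\Spec(\Omega)$ has Dieudonn\'e module $(M\otimes W(\Omega),u(t)F)$, with the given form.
\end{enumerate}
In formulas for $u(t)$ the letter $t$ stands for its Teichm\"uller representative. Suppose that $(M,u(t_0)F)$ is the local-local part at a point $x\in\A(k)$. We add the constant ordinary part and apply the Serre--Tate theorem and Grothendieck's existence theorem. This gives an arc $\Spec(k[[t-t_0]])\rightarrow\A$ through $x$.

\subsection{The Dieudonn\'e ring}
Let $\D$ be the ring of series $a_0+\sum_{i>0}(a_iF^i+b_iV^i)$ with coefficients in $W$, where $FV=VF=p$, $Fa=\sigma(a)F$ and $aV=V\sigma(a)$. It is a local ring, and a cyclic module is generated over $\D$ by one element. The ring $\D/p$ is the subring of $k[[F]]\times k[[V]]$ of pairs with equal constant terms. We say that $P\in\D$ has \emph{order} $h$ if both components of its reduction have order $h$.

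For $0<s\leq\frac12$ let
$$v_s\Big(a_0+\sum(a_iF^i+b_iV^i)\Big)=\min_i\{v_p(a_i)+is,\ v_p(b_i)+i(1-s)\}.$$
The associated graded ring is a skew polynomial ring over $k$ in $F$ and $V$. It has no zero divisors, so $v_s(PP')=v_s(P)+v_s(P')$. The next lemma is standard, compare \cite{OortCH} and \cite{Vpol}, Section 2.

\begin{lemma}\label{lemcyc}
\begin{enumerate}
\item If $P$ has order $h$, then $\D/\D P$ is free of rank $2h$ over $W$.
\item Let $M=\D v$ be a cyclic module of rank $2h>0$. The elements $F^iv$ for $0\leq i\leq h$ and $V^iv$ for $0<i<h$ form a basis. The annihilator of $v$ is $\D P$ for some $P$ of order $h$, and every such $P$ satisfies $v_s(P)=\varphi_M(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Right multiplication by $P$ is injective on $k[[F]]\times k[[V]]$, with cokernel of dimension $2h$. The same then holds on the subspace $\D/p$ of codimension one. As $\D$ is $p$-adically complete and torsion free, (1) follows.

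Let $\overline M=M/pM$. The spaces $F\overline M$ and $V\overline M$ have the bases $Fv,\dots,F^hv$ and $Vv,\dots,V^hv$, and their sum has codimension one. So they meet in a line. This line is killed by $F$ and $V$, hence it is spanned by each of $F^hv$ and $V^hv$. This gives the basis in (2). Expressing $V^hv$ in it, we get a relation $P=\sum_{i=-h}^hc_iF^i$ of order $h$, where $V=pF^{-1}$ and $c_h\in W^\times$. By (1) it generates the annihilator. The slopes of $M$ are those of the Newton polygon of the polynomial $F^hP$. Therefore $\min_i(v_p(c_i)+(h+i)s)$ is the sum of $\min\{s',s\}$ over all $2h$ slopes $s'$. Subtracting $hs$ gives $v_s(P)=\varphi_M(s)$. Any other generator differs from $P$ by a unit, and units have valuation $0$.
\end{proof}

\section{Continued fractions}\label{seccf}

\subsection{Polarizations as residues}
Let $\E_F$ be the ring of series $\sum_{i\in\mathbb{Z}}a_iF^i$ with $a_i\in W$ and $a_i\rightarrow0$ for $i\rightarrow-\infty$. Define $\E_V$ in the same way, and embed $\D$ diagonally into $\E=\E_F\times\E_V$ using $FV=p$. Then $\E/p=k((F))\times k((V))$ contains $\D/p$. Hence $\E/\D$ is torsion free and $p$-adically complete. The notion of order extends to $\E$, with values in $\mathbb{Z}$. An element which has an order is a unit of $\E$.

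The rule $(aF^i)^*=V^ia$ defines an anti-involution of $\E$ which interchanges the factors and preserves $\D$. We call $\beta$ \emph{hermitian} if $\beta^*=\beta$. A hermitian element which is not divisible by $p$ has an order. Let $\res:\E\rightarrow W$ be the constant term of the first component minus the constant term of the second. It is $W$-linear on both sides and vanishes on $\D$. One checks on monomials that
\begin{equation}\label{res}
\res(z^*)=-\res(z),\qquad \res(Fz)=\sigma\,\res(zF),\qquad \res(Vz)=\sigma^{-1}\res(zV).
\end{equation}

The pairing $(x,z)\mapsto\res(xz)$ identifies $\E/\D$ with the module of $W$-linear maps $\D\rightarrow W$ which are continuous for the $(F,V)$-adic topology. Indeed, both modules are torsion free and $p$-adically complete. Modulo $p$, the basis $(1,0)$, $(F^{-i},0)$, $(0,-V^{-i})$ with $i>0$ of the first is dual to $1$, $F^i$, $V^i$.

For hermitian $\beta$ we define
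$$I(\beta)=\{x\in\D\mid x\beta\in\D\},\qquad M(\beta)=\D/I(\beta),\qquad\langle x,y\rangle=\res(x\beta y^*).$$
By (\ref{res}) this form on $\D$ is alternating and satisfies (\ref{adj}). By the duality above its radical is $I(\beta)$. We say that $\beta$ has \emph{dimension} $h$ if $I(\beta)=\D P$ with $P$ of order $h$. In that case $M(\beta)$ is a cyclic module of rank $2h$. It depends only on $\beta$ modulo $\D$. Multiplying $\beta$ by $p^e$ does not change $I(\beta)$ and adds $e$ to every entry of the type.

\begin{lemma}\label{lembeta}
Every cyclic module of rank $2h$ is isomorphic to $M(\beta)$ for a hermitian $\beta$ of dimension $h$.
\end{lemma}
\begin{proof}
Let $v$ be a generator, and choose $\beta\in\E$ with $\langle xv,v\rangle=\res(x\beta)$ for all $x\in\D$. From (\ref{adj}) and (\ref{res}) we get $\langle xv,yv\rangle=\res(x\beta y^*)$, first for monomials $y$ and then for all $y$ by continuity. Thus
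$$\res(x\beta)=-\langle v,xv\rangle=-\res(\beta x^*)=\res(x\beta^*),$$
and $w=\beta-\beta^*$ lies in $\D$. Since $w^*=-w$, its constant term is zero and $w=w_+-w_+^*$, where $w_+$ is the sum of the terms with positive powers of $F$. So $\beta-w_+$ is hermitian and defines the same form. The radical of that form is the annihilator of $v$, and Lemma \ref{lemcyc} gives the dimension.
\end{proof}

\begin{lemma}\label{leminv}
Let $\gamma$ be hermitian of order $-m<0$. Then $\gamma$ has dimension $h$ if and only if $\gamma^{-1}$ has dimension $h-m$. If $I(\gamma)=\D P$, then $I(\gamma^{-1})=\D P\gamma$, and the type of $M(\gamma)$ arises from that of $M(\gamma^{-1})$ by adjoining $m$ zeros.
\end{lemma}
\begin{proof}
We have $I(\gamma)\gamma=\D\gamma\cap\D=I(\gamma^{-1})$. This proves everything except the assertion on the types. Put $Q=P\gamma$. The residue pairing identifies $M(\gamma)^\vee$ with $P^{-1}\D/\D$, and the form $\langle\cdot,y\rangle$ corresponds to $\gamma y^*$. So the cokernel of $M(\gamma)\rightarrow M(\gamma)^\vee$ is the right $W$-module
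$$P^{-1}\D/(\D+\gamma\D)\cong\D/(P\D+Q\D).$$
This is symmetric in $P$ and $Q$. Hence $M(\gamma^{-1})$ has the same cokernel, while its rank is smaller by $2m$.
\end{proof}

\subsection{The expansion}
Let $h>0$ and $\delta\in\Par_h$. Let $d_1<\dots<d_r$ be the values occurring in $\delta$, let $m_1,\dots,m_r$ be their multiplicities, and put $e_j=d_{j+1}-d_j$.

\begin{proposition}\label{propcf}
The cyclic modules of type $\delta$ are, up to isomorphism, exactly the modules $M(p^{d_1}\gamma_1)$, where
$$\gamma_r=H_r^{-1},\qquad\gamma_j=(H_j-p^{e_j}\gamma_{j+1})^{-1}\quad(j<r)$$
and the $H_j\in\D$ are arbitrary hermitian elements of order $m_j$. We have $I(\gamma_j)=\D P_j$, where
\begin{equation}\label{rec}
P_{r+1}=1,\qquad P_r=H_r,\qquad P_j=P_{j+1}H_j-p^{e_j}P_{j+2}.
\end{equation}
\end{proposition}
\begin{proof}
Let the $H_j$ be given. As $e_j\geq1$, the element $\gamma_j$ is hermitian of order $-m_j$, and $I(\gamma_j^{-1})=I(\gamma_{j+1})$ for $j<r$. By Lemma \ref{leminv} and descending induction, $I(\gamma_j)$ is generated by $P_j=P_{j+1}\gamma_j^{-1}$, and these elements satisfy (\ref{rec}). The same induction shows that the type of $M(\gamma_j)$ has the entries $d_i-d_j$ for $i\geq j$, with multiplicities $m_i$.

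For the converse we first show that a hermitian $\beta\notin\D$ can be written as
\begin{equation}\label{div}
\beta=C+p^e\gamma
\end{equation}
with $C\in\D$ hermitian, $e\geq0$, and $\gamma$ hermitian of negative order. If $\beta$ has negative order, take $C=0$ and $e=0$. Otherwise its first component is congruent modulo $p$ to some $\sum_{i\geq0}a_iF^i$. Then $\beta$ is congruent to the hermitian element $a_0+\sum_{i>0}(a_iF^i+V^ia_i)$ of $\D$. We subtract this element, divide by $p$, and repeat. The process stops, since $\D$ is complete and $\beta\notin\D$. In this second case $e\geq1$.

Now let $\beta$ have dimension $h>0$, and let $\gamma_1$ be the element in (\ref{div}), of order $-m$. Then $\gamma_1^{-1}$ has order $m$ and dimension $h-m$. Either it lies in $\D$, or (\ref{div}) gives $\gamma_1^{-1}=H_1-p^{e}\gamma_2$ with $e\geq1$. In the latter case $H_1$ has order $m$, and $\gamma_2$ has negative order and dimension $h-m$. By induction on $h$ we obtain an expansion of the required shape. By the first part of the proof, its orders and exponents are those prescribed by the type. Together with Lemma \ref{lembeta} this proves the proposition.
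\end{proof}

\begin{proposition}\label{propnp}
Let $0<s\leq\frac12$. The minimum of $\varphi_M(s)$ over all cyclic modules $M$ of type $\delta$ is
$$\varphi_\delta(s)=\min_{l\geq0}\big(l+(h-c_l(\delta))s\big).$$
\end{proposition}
\begin{proof}
By Lemma \ref{lemcyc} we have to minimize $v_s(P_1)$. Put $\tau_j=\min\{m_js,1\}$ and define
$$\psi_{r+1}=0,\qquad\psi_r=\tau_r,\qquad\psi_j=\min\{\psi_{j+1}+\tau_j,\ \psi_{j+2}+e_j\}.$$
Every element of order $m_j$ has valuation at least $\tau_j$. So (\ref{rec}) gives $v_s(P_j)\geq\psi_j$.

We show by descending induction that the $H_j$ can be chosen so that equality holds. Let $a\in W$ with $a\not\equiv0,1\pmod p$, and consider
$$H=F^{m_j}+V^{m_j}+p,\qquad H'=aF^{m_j}+V^{m_j}a+ap.$$
The elements $H$, $H'$ and $H-H'$ all have valuation $\tau_j$. For $j=r$ either choice will do. The same is true if the two terms in the definition of $\psi_j$ are different. If they are equal, then the two candidates for $P_j$ differ by $P_{j+1}(H-H')$, which has valuation $\psi_j$. So at least one candidate has valuation $\psi_j$.

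The minimum is therefore $\psi_1$. This is the least cost of a division of $\{d_1,\dots,d_r\}$ into singletons $\{d_j\}$ of cost $\tau_j$ and pairs $\{d_j,d_{j+1}\}$ of cost $e_j$. A pair with $e_j\geq2$ can be split without raising the cost. Thus we pay $1$ for each chosen subset of a set $\{i,i+1\}$, and $s$ for each entry of $\delta$ lying in no chosen subset. Allowing the subsets to overlap does not change the minimum. Hence $\psi_1=\varphi_\delta(s)$.
\end{proof}

\section{Deformations of constant type}\label{secdef}

Let $M$ be a cyclic module of type $\delta$. The submodules
$$M^e=\{x\in M\mid\langle x,M\rangle\subseteq p^eW\}$$
are stable under $F$ and $V$. Their images filter $M/pM$, and we denote the graded pieces by $\gr^e$. The normal form of an alternating form over $W$ shows that $p^{-e}\langle\cdot,\cdot\rangle$ induces a perfect alternating form on $\gr^e$, and that $\dim\gr^e$ is twice the multiplicity of $e$ in $\delta$.

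\begin{lemma}\label{lemgr}
The space $\gr^e$, together with $F$, $V$ and the form, is determined up to isomorphism by its dimension. The subspaces $F\gr^e=\ker V$ and $V\gr^e=\ker F$ are Lagrangian.
\end{lemma}
\begin{proof}
Suppose first that $G=\gr^e$ has dimension $2m>0$ and is generated by one element $v$. The maps $F$ and $V$ are adjoint, so they have the same rank. The space $\ker F\cap\ker V=(FG+VG)^\perp$ is a line, and it contains $FG\cap VG$. Since $FG+VG$ has odd dimension $2m-1$, the intersection $FG\cap VG$ equals this line and the common rank is $m$. This proves the second assertion for $G$. The line is spanned by each of $F^mv$ and $V^mv$, and $\langle v,F^mv\rangle\neq0$.

For $0<i<m$, replacing $v$ by $v+aF^{m-i}v$ adds $a^{p^i}\langle v,F^mv\rangle$ to $\langle v,F^iv\rangle$. It does not change $\langle v,F^lv\rangle$ for $l>i$. By descending induction we may assume $\langle v,F^iv\rangle=0$ for $i<m$. After scaling $v$ we also have $\langle v,F^mv\rangle=1$. Now (\ref{adj}) determines the whole form and gives $F^mv+V^mv=0$. So $G=\D/(p\D+\D(F^m+V^m))$ by Lemma \ref{lemcyc}, and $G$ is unique.

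This presentation also shows the following. If a module over $\D/p$ with one generator surjects onto $G$, then the kernel again has one generator. Starting from $M/pM$, we see inductively that each step of the filtration has one generator. Hence the argument above applies to every nonzero $\gr^e$.
\end{proof}

A basis $x_1,y_1,\dots,x_h,y_h$ of $M$ is called \emph{standard} if $\langle x_i,y_i\rangle=p^{\delta_i}$ and all other pairs of basis vectors are orthogonal.

\begin{lemma}\label{lembasis}
Any choice of symplectic bases of the spaces $\gr^e$ lifts to a standard basis of $M$. If the classes of the $y_i$ are chosen in $V\gr^{\delta_i}$, one can arrange that $VM=pM+\sum Wy_i$.
\end{lemma}
\begin{proof}
Choose lifts $x_i,y_i\in M^{\delta_i}$, with $y_i\in VM^{\delta_i}$ in the second case. They form a basis of $M$. Multiply $x_1$ by a unit congruent to $1$ so that $\langle x_1,y_1\rangle=p^{\delta_1}$. Then replace each $z\in\{x_j,y_j\}$ with $j>1$ by
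$$z-p^{-\delta_1}\langle z,y_1\rangle x_1+p^{-\delta_1}\langle z,x_1\rangle y_1.$$
The two coefficients are divisible by $p^{\delta_j-\delta_1}$, and also by $p$. So the new vector lies in $M^{\delta_j}$ and has the same class. If $z=y_j$ in the second case, then $\langle Vx,Vy\rangle=p\sigma^{-1}\langle x,y\rangle$ shows that the coefficient of $x_1$ is divisible by $p^{\delta_j-\delta_1+1}$. So the new vector lies in $VM^{\delta_j}$. We continue in the same way with $x_2,y_2$, and so on. The last assertion follows from $\dim VM/pM=h$.
\end{proof}

\begin{proposition}\label{proppath}
Let $M$ and $M'$ be cyclic modules of type $\delta$.
\begin{enumerate}
\item There is a $u(t)$ as in (F6) with $u(0)=1$ such that $(M,u(1)F)\cong M'$ and all geometric fibers are local-local.
\item There is a $u(t)$ as in (F6) with $u(0)=1$ whose generic fiber is ordinary.
\end{enumerate}
\end{proposition}
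\begin{proof}
(1) By Lemmas \ref{lemgr} and \ref{lembasis} we may identify $M'$ with $M$ as a lattice with a form, in such a way that $V'M=VM$ and that $F'$ and $F$ agree on every $\gr^e$. Then $u=F'F^{-1}$ is linear and preserves the form. It preserves $M$, because $F^{-1}M=p^{-1}VM=F'^{-1}M$. It is the identity on the Lagrangian $L_e=F\gr^e$, and hence also on $\gr^e/L_e$. So $u\in1+\mathfrak{n}$, where
$$\mathfrak{n}=\{w\in\End_W(M)\mid wM^e\subseteq M^e,\ w\,\gr^e\subseteq L_e,\ wL_e=0\text{ for all }e\}.$$
The $W$-module $\mathfrak{n}$ is closed under products and its elements are nilpotent modulo $p$. Thus $1+\mathfrak{n}$ is a group.

Choose a new standard basis whose classes include a basis of each $L_e$, and order it so that the Gram matrix is antidiagonal. Then $\mathfrak{n}$ is stable under left and right multiplication by diagonal matrices. So with any matrix it contains the matrices obtained by keeping a single entry. In particular, diagonal entries of its elements are divisible by $p$. Gaussian elimination now gives
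$$u=u_-\,d\,u_+$$
with $u_-$ lower unitriangular, $d$ diagonal and $u_+$ upper unitriangular, all three in $1+\mathfrak{n}$. Passing to the inverse of the adjoint is a group automorphism which fixes $u$ and preserves these three shapes. The factorization is unique, so each factor preserves the form.

Let $u_\pm(t)$ arise from $u_\pm$ by multiplying the entry $(i,j)$ by $t^{|i-j|}$. After inverting $t$ this is conjugation by a diagonal similitude, so $u_\pm(t)$ preserves the form. Let $d(t)$ be the diagonal isometry whose first $h$ entries are $1+t(d_{ii}-1)$. These are units of $W(k[t])$. Put $u(t)=u_-(t)d(t)u_+(t)$. Then $u(0)=1$ and $u(1)=u$. At every geometric point $u(t)-1$ lies in the scalar extension of $\mathfrak{n}$. So $u(t)F$ and $Vu(t)^{-1}$ induce $F$ and $V$ on each $\gr^e$, and they are topologically nilpotent.

(2) For each $e$ choose a product of symplectic transvections of $\gr^e$ which maps $L_e$ to a Lagrangian complement of $\ker F$. A standard basis decomposes $M$ into orthogonal summands lifting the $\gr^e$. We lift the transvections to these summands and multiply each of their parameters by $t$. This defines $u(t)$. On $\gr^e$ the map $u(1)F$ is bijective on its image, which has half the dimension. So the fiber at $t=1$ is ordinary, and hence so is the generic fiber.
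\end{proof}

\section{The partition $\mu(\delta)$}\label{seccomb}

We describe $\delta\in\Par_h$ by its frequencies $w=(w_0,w_1,\dots)$, where $w_i$ is the multiplicity of $i$. For a partition $\mu$ let $\nu(\mu)=\sum_l(l-1)\mu_l$, and let $r_i(\mu)$ be the number of parts equal to $i$. Write $(q)_r=(1-q)\cdots(1-q^r)$. The bijection in the following proof is a form of Warnaar's particle motion \cite{Wa}. We give the argument because we need its relation to the numbers $c_l$.

\begin{proposition}\label{propcomb}
The sequence $\mu(\delta)$ is a partition of $h$. For every partition $\mu$ of $h$,
$$\sum_{\delta\in\Par_h,\ \mu(\delta)=\mu}q^{|\delta|}=\frac{q^{2\nu(\mu)}}{\prod_i(q)_{r_i(\mu)}}.$$
\end{proposition}
\begin{proof}
We may assume $h>0$. Let $m=c_1(\delta)$, and let $i\geq0$ be the first index with $w_i+w_{i+1}=m$. Delete these two terms from $w$ and close the gap. We obtain the frequencies $w'$ of some $\delta'\in\Par_{h-m}$. By maximality $w_{i+2}\leq w_i$, and $w_{i-1}\leq w_{i+1}$ if $i>0$. Hence $c_1(\delta')\leq m$.

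We claim that $c_l(\delta)=m+c_{l-1}(\delta')$ for $l\geq1$. Call a set $\{j,j+1\}$ a pair. A union of $l-1$ pairs for $w'$, together with the two deleted positions, is covered by $l$ pairs for $w$. This proves one inequality.

For the other, we show that an optimal choice of $l$ pairs for $w$ may be assumed to cover both $i$ and $i+1$. If it covers neither, replace any pair by $\{i,i+1\}$. If it covers only one, replace a pair which covers it by $\{i,i+1\}$. Nothing is lost, by the inequalities above. The choice now contains either $\{i,i+1\}$ or both $\{i-1,i\}$ and $\{i+1,i+2\}$. In both cases $l-1$ pairs cover the remaining positions after the deletion. This proves the claim. Hence $\mu(\delta)=(m,\mu(\delta'))$, which is a partition by induction.

Now put
$$t(\delta)=|\delta|-|\delta'|-2(h-m)=im+w_{i+1}-2\sum_{j<i}w_j.$$
Fix $\delta'$ and $m\geq\max\{1,c_1(\delta')\}$. The sequences $w$ leading to $(m,\delta')$ arise by inserting $(m-c,c)$ in front of $w'_i$, where
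$$w'_{i-1}<c\leq m-w'_i\qquad\text{and}\qquad w'_j+w'_{j+1}<m\ \text{ for }0\leq j<i.$$
For $i=0$ the first inequality is to be read as $c\geq0$. List the possible $(i,c)$ in lexicographic order. The value $t=im+c-2\sum_{j<i}w'_j$ starts at $0$ and increases by $1$ at each step. This includes the step from $(i,m-w'_i)$ to $(i+1,w'_i+1)$. If $c_1(\delta')<m$, the list is infinite. If $c_1(\delta')=m$, it ends at the first $i$ with $w'_i+w'_{i+1}=m$ and at $c=w'_{i+1}$, where $t=t(\delta')$.

By induction, the $\delta$ with $\mu(\delta)=\mu$ correspond bijectively to the sequences of integers $t_l\geq0$, one for each part of $\mu$, with $t_l\leq t_{l+1}$ whenever $\mu_l=\mu_{l+1}$. Under this bijection $|\delta|=2\nu(\mu)+\sum t_l$. The formula follows.
\end{proof}

Since $\mu(\delta)$ is non-increasing, the function in Proposition \ref{propnp} is
\begin{equation}\label{phi}
\varphi_\delta(s)=\sum_l\min\{1,\mu_ls\}.
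\end{equation}

\section{The components and their Newton polygons}

Let $Z$ be an irreducible component of $\V_f$. We call a dense open subset $U\subseteq Z$ \emph{good} if it meets no other component, if the $p$-rank, the invariant and the Newton polygon are constant on $U$, and if $a\leq1$ on $U$. By (F1), every sufficiently small dense open subset is good. The local-local part at each point of $U(k)$ is a cyclic module. If $f=g$ it is zero, and the deformations below are taken to be constant.

\subsection{Proof of Theorem \ref{thmnp}}
We may assume $f<g$. Let $x$ be a point of a good subset $U$, with local-local part $M$. Let $M'$ be any cyclic module of type $\delta$. Proposition \ref{proppath}(1) and (F6) give an arc in $\V_f$ through $x$. It lies in $U$, because $U$ is open in $\V_f$. So the generic fiber of the family $u(t)F$ has the same Newton polygon as $M$. Specializing to $t=1$ we obtain $\varphi_M\leq\varphi_{M'}$.

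Proposition \ref{propnp} now shows that $\varphi_M=\varphi_\delta$. By (\ref{phi}), the slopes are as claimed. They all equal $\frac12$ if and only if $\mu_1\leq2$. This says that no set $\{i,i+1\}$ contains three entries of $\delta$, which is (\ref{gordon}).\qed

\subsection{Proof of Theorem \ref{thmcomp}}
We begin with existence. By Proposition \ref{propcf} and Section \ref{secfacts} there is a point $x\in\A(k)$ with invariant $(\alpha,\delta)$ whose local-local part is cyclic. By Proposition \ref{proppath}(2) it lies on an arc whose generic point is ordinary and has the same type $\alpha\cup\delta$. Let $S$ be an irreducible component of $\A$ containing the arc. The type is locally constant on the ordinary locus, so the generic type on $S$ is $\alpha\cup\delta$. The type is determined by the orders of the group schemes $(\ker\lambda)[p^i]$, which are upper semicontinuous. It is therefore equal to $\alpha\cup\delta$ on a neighborhood of $x$ in $S$.

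Let $Z$ be an irreducible component of $S\cap\V_f$ through $x$. By (F2) its codimension in $S$ is at most $g-f$. By (F1) it is then a component of $\V_f$. On a neighborhood of $x$ in $Z$ the $p$-rank is $f$, and both the type and $\alpha$ are constant. So $Z$ has invariant $(\alpha,\delta)$.

Uniqueness rests on the next lemma, which also covers the supersingular case.

\begin{lemma}\label{lemmatch}
Let $Z$ and $Z'$ be components of $\V_f$ with the same invariant, and let $U\subseteq Z$ and $U'\subseteq Z'$ be dense open subsets. There are points in $U(k)$ and $U'(k)$ with isomorphic polarized $p$-divisible groups.
\end{lemma}
\begin{proof}
We may assume that $U$ and $U'$ are good. Choose a point in each. Their ordinary parts are isomorphic, and Proposition \ref{proppath}(1) joins their local-local parts. Applying (F6) at $t=0$ and at $t=1$ gives an arc in $U$ and an arc in $U'$. Embed $k((t))$ and $k((t-1))$ over $k(t)$ into one algebraically closed field. Over this field the generic points of the two arcs have isomorphic polarized $p$-divisible groups.

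Let $r=2n+3$, and let $r'$ be as in (F4). Consider the scheme over $U\times U'$ of isomorphisms between the $p^{r'}$-torsion subgroups which respect the polarizations. It is of finite type and nonempty, so it has a $k$-valued point. Let $(X,\lambda)$ and $(X',\lambda')$ be the groups at this point. By (F4) there is an isomorphism $\rho:X\rightarrow X'$ such that $\rho^*\lambda'-\lambda$ is divisible by $p^r$. Since $p^{2n}\lambda^{-1}$ is a homomorphism, $\rho^*\lambda'=\lambda\circ(1+p^3w)$ for some $w\in\End(X)$ which is self-adjoint for $\lambda$. The binomial series gives a self-adjoint automorphism $z$ with $z^2=1+p^3w$. Then $\rho z^{-1}$ respects the polarizations.
\end{proof}

Let $Z$ and $Z'$ have the same invariant, and exclude the exceptional case. By Theorem \ref{thmnp} they are not supersingular. Apply the lemma to good subsets. By (F3) the two points lie in one irreducible subset of $\V_f$, hence on a common component. As each of them lies on only one component, $Z=Z'$.\qed

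\subsection{Proof of Theorem \ref{thmdeg}}
By (F1), the stratum $\mathcal{N}_\xi$ has dimension $g(g-1)/2+f$ if and only if $\xi$ is the generic Newton polygon of a component of $\V_f$. By Proposition \ref{propcomb}, the number of invariants $(\alpha,\delta)$ with $\mu(\delta)=\mu$ is the coefficient of $q^n$ in
\begin{equation}\label{count}
\frac{q^{2\nu(\mu)}}{(q)_f\prod_i(q)_{r_i(\mu)}}.
\end{equation}
The denominator contains the factor $1-q$. So the coefficient is nonzero exactly for $n\geq2\nu(\mu)$. All these invariants occur, by Theorem \ref{thmcomp}.

By Theorem \ref{thmnp}, the polygon $\xi$ comes from some partition $\mu$ of $g-f$ if and only if its slopes in $(0,\frac12)$ are inverses of integers. In that case $\xi$ prescribes the parts of $\mu$ of size at least $3$, and the remainder may be divided arbitrarily into parts $2$ and $1$. The value $\nu(\mu)$ is smallest when at most one part equals $1$. For this $\mu$ we have $\lceil\xi(x)\rceil=l$ for exactly $\mu_l$ integers $x$ with $f<x\leq g$. Hence $\nu(\mu)=\kappa(\xi)$. In the supersingular case $2\kappa(\xi)=2\sum_{x=1}^g(\lceil x/2\rceil-1)=\lfloor(g-1)^2/2\rfloor$.\qed

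\section{Supersingular components}\label{secss}

A Dieudonn\'e lattice in a supersingular isocrystal is contained in a smallest superspecial lattice, which we call its \emph{hull}. We use the following result, see \cite{OO} and \cite{Vnp}, Section 4. Let $\Lambda$ be superspecial of rank $2g$. In the reduced Rapoport--Zink space without polarization, the lattices $M$ with $a(M)=1$ and hull $\Lambda$ form an irreducible subvariety $T_\Lambda$ of dimension $g(g-1)/2$. Each of them has colength $g(g-1)/2$ in $\Lambda$.

Let $\mathcal{G}$ be the set of $\delta\in\Par_g$ with (\ref{gordon}) and $|\delta|=n$. Let $\mathcal{B}$ be the set of sequences of integers $-1\leq b_1\leq\dots\leq b_g$ with sum $2n-g(g-1)$ in which each odd value has even multiplicity.

\begin{lemma}\label{lemb}
The map $\delta\mapsto b(\delta)$ is a bijection $\mathcal{G}\rightarrow\mathcal{B}$. For $b=b(\delta)$ and all $j$,
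$$\sum_{i\leq j}\delta_i=\Big\lceil\sum_{i\leq j}\Big(i-1+\frac{b_i}{2}\Big)\Big\rceil.$$
\end{lemma}
\begin{proof}
Condition (\ref{gordon}) says that each value occurs at most twice, and that a repeated value differs from all other values by at least $2$. With (\ref{defb}) this shows that $b(\delta)$ is non-decreasing and lies in $\mathcal{B}$.

Conversely, let $b\in\mathcal{B}$, and group its odd entries into consecutive pairs of equal entries. Put $\delta_i=i-1+b_i/2+\varepsilon_i$. Here $\varepsilon_i=\frac12$ for the first member of a pair, $\varepsilon_i=-\frac12$ for the second, and $\varepsilon_i=0$ for even $b_i$. Then $\delta_1\geq0$, we have $\delta_{i+1}=\delta_i$ within a pair, and $\delta_{i+1}>\delta_i$ otherwise. According as $b_{i+2}-b_i$ is $0$, is $1$, or is at least $2$, the difference $\varepsilon_{i+2}-\varepsilon_i$ is $0$, at least $-\frac12$, or at least $-1$. So (\ref{gordon}) holds. The two constructions are inverse to each other, and the formula follows from the second.
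\end{proof}

\begin{lemma}\label{lempf}
Let $\Lambda$ be a superspecial lattice with a form of genus $b\in\mathcal{B}$, and let $M\in T_\Lambda(k)$. Then the form is $W$-valued on $M$. The type $\delta$ of $M$ satisfies $|\delta|=n$ and
$$\sum_{i\leq j}\delta_i\geq\sum_{i\leq j}\Big(i-1+\frac{b_i}{2}\Big)\quad\text{for all }j.$$
\end{lemma}
\begin{proof}
Write $M=\D v$. Since $F\Lambda=V\Lambda$, we have $M\subseteq Wv+F\Lambda$. The condition $b_1\geq-1$ gives $\langle\Lambda,F\Lambda\rangle\subseteq W$. As $\langle v,v\rangle=0$, the form is $W$-valued on $M$. Comparing Gram determinants we get $2|\delta|=\sum b_i+g(g-1)=2n$.

In the description (a), (b) of $\Lambda$, give the basis vectors $x,y$ the weight $0$ and $Fx,Fy$ the weight $\frac12$. For a vector in $F^a\Lambda$, each coordinate has valuation at least $a/2$ minus the weight of the basis vector. The basis consists of $g$ mutually orthogonal pairs. The value of the form on the $i$-th pair has valuation $(b_i-1)/2$ plus the two weights.

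Consider $2j$ vectors lying in $F^{a_1}\Lambda,\dots,F^{a_{2j}}\Lambda$. The Pfaffian of their Gram matrix is a sum over all choices of $j$ of these pairs. Each summand is the product of the values of the form on the chosen pairs and of the corresponding minor of the coordinate matrix. The weights cancel, so the Pfaffian has valuation at least $\frac12\sum_l a_l+\frac12\sum_{i\leq j}(b_i-1)$.

For $2j$ members of the basis of $M$ in Lemma \ref{lemcyc}, we can take exponents with
$$\textstyle\sum_l a_l\geq0+1+1+\dots+(j-1)+(j-1)+j=j^2.$$
The least valuation of the Pfaffians of $2j$ members of a basis does not depend on the basis, and it equals $\delta_1+\dots+\delta_j$. This proves the inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thmss}}
Let $Y$ be a superspecial triple of genus $b\in\mathcal{B}$, with Dieudonn\'e module $\Lambda$. Over $T_\Lambda$ there is an abelian scheme with a quasi-isogeny of $p$-power degree to $Y$. It inherits the level structure and $\eta$. By Lemma \ref{lempf} the latter is a polarization of degree $p^{2n}$ at each $k$-valued point. Being an isogeny is a closed condition and $T_\Lambda$ is reduced, so we obtain a morphism $T_\Lambda\rightarrow\V_0$.

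A point of the image determines the triple $Y$, by passing to the hull. Moreover $Y$ has no nontrivial automorphisms, because $N\geq3$. So the morphism is injective on $k$-valued points, and the closure $Z_Y$ of its image is a supersingular component of $\V_0$ by (F1). The image contains a dense open subset of $Z_Y$. Non-isomorphic triples have disjoint images, hence they give different components.

The invariant of $Z_Y$ depends only on $\Lambda$ with its form, and it lies in $\mathcal{G}$ by Theorem \ref{thmnp}. Every $b\in\mathcal{B}$ is the genus of a triple, so we have defined a map $\theta:\mathcal{B}\rightarrow\mathcal{G}$. If $Z_Y$ and $Z_{Y'}$ have the same invariant, then Lemma \ref{lemmatch} gives points in the two images with isomorphic polarized Dieudonn\'e modules. Their hulls have the same genus. Thus $\theta$ is injective.

By Lemma \ref{lemb}, the map $\delta\mapsto\theta(b(\delta))$ is then a permutation of the finite set $\mathcal{G}$. By Lemmas \ref{lemb} and \ref{lempf} it does not decrease any of the partial sums $\delta_1+\dots+\delta_j$. Summing over $\mathcal{G}$ shows that it preserves all of them, so it is the identity. Hence $Z_Y$ has invariant $\delta$ if and only if $Y$ has genus $b(\delta)$.

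Finally let $Z$ be any component of $\V_0$ with invariant $\delta\in\mathcal{G}$. Compare it by Lemma \ref{lemmatch} with some $Z_{Y'}$ where $Y'$ has genus $b(\delta)$. We find a point in a good subset of $Z$ whose hull has genus $b(\delta)$. This hull defines a superspecial triple $Y$, and the point lies on $Z_Y$. As the point lies on only one component, $Z=Z_Y$.\qed

\begin{thebibliography}{99}
\bibitem{CO} C.-L. Chai, F. Oort, \emph{Monodromy and irreducibility of leaves}, Ann. of Math. \textbf{173} (2011), 1359--1396.
\bibitem{dJ} A. J. de Jong, \emph{The moduli spaces of polarized abelian varieties}, Math. Ann. \textbf{295} (1993), 485--503.
\bibitem{LO} K.-Z. Li, F. Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. \textbf{1680}, Springer, 1998.
\bibitem{NO} P. Norman, F. Oort, \emph{Moduli of abelian varieties}, Ann. of Math. \textbf{112} (1980), 413--439.
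\bibitem{OO} T. Oda, F. Oort, \emph{Supersingular abelian varieties}, in: Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 595--621.
\bibitem{OortSub} F. Oort, \emph{Subvarieties of moduli spaces}, Invent. Math. \textbf{24} (1974), 95--119.
\bibitem{OortCH} F. Oort, \emph{Newton polygons and formal groups: conjectures by Manin and Grothendieck}, Ann. of Math. \textbf{152} (2000), 183--206.
\bibitem{OortNP} F. Oort, \emph{Newton polygon strata in the moduli space of abelian varieties}, in: Moduli of abelian varieties, Progr. Math. \textbf{195}, Birkh\"auser, 2001, 417--440.
\bibitem{OortFol} F. Oort, \emph{Foliations in moduli spaces of abelian varieties}, J. Amer. Math. Soc. \textbf{17} (2004), 267--296.
\bibitem{OortDim} F. Oort, \emph{Foliations in moduli spaces of abelian varieties and dimension of leaves}, in: Algebra, arithmetic, and geometry: in honor of Yu. I. Manin, Vol. II, Progr. Math. \textbf{270}, Birkh\"auser, 465--501.
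\bibitem{Vnp} E. Viehmann, \emph{Moduli spaces of $p$-divisible groups}, J. Algebraic Geom. \textbf{17} (2008), 341--374.
\bibitem{Vpol} E. Viehmann, \emph{The global structure of moduli spaces of polarized $p$-divisible groups}, Doc. Math. \textbf{13} (2008), 825--852.
\bibitem{Wa} S. O. Warnaar, \emph{The Andrews--Gordon identities and $q$-multinomial coefficients}, Comm. Math. Phys. \textbf{184} (1997), 203--232.
\bibitem{Yu} C.-F. Yu, \emph{Irreducibility and $p$-adic monodromies on the Siegel moduli spaces}, Adv. Math. \textbf{218} (2008), 1253--1285.
\bibitem{Zink} Th. Zink, \emph{The display of a formal $p$-divisible group}, Ast\'erisque \textbf{278} (2002), 127--248.
\end{thebibliography}
\end{document}
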